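\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\def\Pr{\mbox{\bf Pr}}
\def\whp{{\bf whp}}
\def\e{\varepsilon}
\def\f{\varphi}

\begin{document}
\title{How many random edges give a dense hypergraph a factor?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for every fixed uniform hypergraph $F$, how many random edges must be added to an arbitrary dense hypergraph to create an $F$-factor. Up to a constant, the number that gives an almost perfect tiling without any help is enough. This was known for graphs and for special classes of hypergraphs. For large cliques we also find the exact density beyond which polynomially fewer random edges suffice. The method extends to spanning hypergraphs of bounded degree.
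\end{abstract}

\section{Introduction}
Fix $k\geq 2$. Let $G_p$ be the random $k$-uniform hypergraph ($k$-graph) on $[n]$ that contains each $k$-set independently with probability $p$. An \emph{$F$-factor} is a set of disjoint copies of a $k$-graph $F$ that covers every vertex. Write $e_F(S)$ for the number of edges of $F$ inside $S$, and let
$$d^*(F)=\max_{S\subseteq V(F),\,|S|\geq 2}\frac{e_F(S)}{|S|-1}.$$
When $p$ is a large multiple of $n^{-1/d^*(F)}$, disjoint copies of $F$ cover most vertices of $G_p$. Covering the rest can cost a further power of $\ln n$; see Johansson, Kahn and Vu \cite{JKV}. Bohman, Frieze and Martin \cite{BFM} showed that the corresponding logarithm for Hamilton cycles disappears if the random edges are added to a graph of linear minimum degree. We ask whether a dense host always does the same for factors.

For graphs it does, by a theorem of Balogh, Treglown and Wagner \cite{BTW}. As reported in \cite{CHMS}, their degree condition has recently been relaxed to positive density when $d^*(F)>1$. For hypergraphs, Krivelevich, Kwan and Sudakov \cite{KKS} treated perfect matchings under a codegree condition. Chang, Han, Kohayakawa, Morris and Mota \cite{CHKMM} used only a vertex degree condition, and obtained the bound $Cn^{-1/d^*(F)}$ for a class containing all $k$-partite $k$-graphs, $K_4^{(3)-}$ and the Fano plane. They left general $F$ open. Very recently Chang, Han, Morris and Sun \cite{CHMS} settled complete $k$-graphs for a range of parameters that includes all complete $3$-graphs.

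Our first theorem settles the problem for every $F$. We write $H+G_p$ for the union of $G_p$ and a $k$-graph $H$ on $[n]$. The \emph{density} of $H$ is $e(H)/\binom nk$. When discussing $F$-factors we assume that $|V(F)|$ divides $n$.

\begin{theorem}\label{th1}
Let $F$ be a $k$-graph with $b$ vertices and at least one edge, and let $d=d^*(F)$.
\begin{description}
\item[(a)] For every $\e>0$ there is a constant $C$ such that if $H$ has minimum vertex degree at least $\e n^{k-1}$ and $p\geq Cn^{-1/d}$, then $H+G_p$ has an $F$-factor \whp.\footnote{That is, with probability tending to $1$ as $n\to\infty$.} If $d>\frac1{k-1}$, it is enough that $H$ has density at least $\e$.
\item[(b)] Let $0<a<1/b$, and let $H_a$ consist of all $k$-sets that meet $[\lfloor an\rfloor]$. If $p=o(n^{-1/d})$, then \whp\ $H_a+G_p$ has no $F$-factor.
\end{description}
\end{theorem}

Part (b) is the standard example, included for completeness. In (a) we always have $d\geq\frac1{k-1}$. Equality forces $F$ to be $k$-partite, and for that case we quote \cite{CHKMM}. Every other case is proved here.

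The host $H_a$ has minimum degree $\Omega(n^{k-1})$ and density tending to $1-(1-a)^k$. So $n^{-1/d}$ cannot be improved at any density below $1-(1-1/b)^k$. For many $F$ this is exactly where the answer changes. Call $F$ \emph{strictly balanced} if only $S=V(F)$ attains the maximum defining $d^*(F)$. Complete $k$-graphs are examples.

\begin{theorem}\label{th2}
Let $F$ be a strictly balanced $k$-graph with $b\geq 2k$ vertices, and let $d=d^*(F)$. There is $\eta=\eta(F)>0$ with the following property. If $\alpha>1-(1-1/b)^k$ is constant, $H$ has density at least $\alpha$ and $p\geq n^{-1/d-\eta}$, then $H+G_p$ has an $F$-factor \whp.
\end{theorem}

We can also find spanning $k$-graphs with large components, provided their densest parts are small.

\begin{theorem}\label{th3}
Fix $b,\Delta\geq 1$, $d>\frac1{k-1}$ and $\gamma,\e>0$. There is a constant $C$ with the following property. Let $F$ be a $k$-graph with $n$ vertices and maximum degree at most $\Delta$, such that $d^*(F)\leq d$ and
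\begin{equation}\label{large}
e_F(S)\leq (d-\gamma)(|S|-1)\quad\mbox{whenever $|S|>b$ and $F[S]$ is connected.}
\end{equation}
If $H$ has density at least $\e$ and $p\geq Cn^{-1/d}$, then $H+G_p$ contains a copy of $F$ \whp.
\end{theorem}

This gives a hypergraph counterpart of a theorem of B\"ottcher, Montgomery, Parczyk and Person \cite{BMPP} on graphs of bounded degree.

\begin{corollary}\label{cor}
Fix $\Delta\geq2$ and $\e>0$, and let $D$ be the supremum of $d^*(J)$ over $k$-graphs $J$ of maximum degree at most $\Delta$. There is a constant $C$ such that if $H$ has density at least $\e$ and $p\geq Cn^{-1/D}$, then any given $n$-vertex $k$-graph of maximum degree at most $\Delta$ is contained in $H+G_p$ \whp. For small $\e$ this is best possible up to the value of $C$.
\end{corollary}

As in \cite{BFM}, the random edges come in two rounds. One round does most of the work, and the host then offers so many ways to finish that a second round finds one. In our case the host supplies one edge of each minimal densest part of $F$, in a small proportion of the copies. What remains of these copies is strictly sparser than $F$. This saves a power of $n$, which pays for the logarithm in the theorem of Frankston, Kahn, Narayanan and Park \cite{FKNP}. No absorbers are needed.

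Two ideas are borrowed. Passing from a spread embedding of vertices to a threshold comes from \cite{PSSS,KMP}, and Nenadov and Pham \cite{NP} applied it to perturbed graphs. Contracting the densest parts, which we do for Theorem \ref{th3}, was used by Gerke and McDowell \cite{GM} for factors in random graphs.

Section \ref{worst} proves Theorem \ref{th1}, Section \ref{denser} proves Theorem \ref{th2}, and Section \ref{bounded} proves Theorem \ref{th3} and Corollary \ref{cor}. Throughout, $n$ is large and constants may depend on $k$.

\section{The worst case for factors}\label{worst}
We first decide which edges the host should supply. Let $d>0$, and let $J$ be a $k$-graph such that
\begin{equation}\label{sparse}
e_J(S)\leq d(|S|-1)\quad\mbox{for all nonempty }S\subseteq V(J).
\end{equation}
Call $S$ \emph{tight} if equality holds. Single vertices are tight. A tight set induces a connected subgraph, since a disconnected set spans at most $d(|S|-2)$ edges. If two tight sets $A,B$ intersect, then
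$$e_J(A\cup B)+e_J(A\cap B)\geq e_J(A)+e_J(B)=d(|A\cup B|-1)+d(|A\cap B|-1),$$
and so $A\cup B$ and $A\cap B$ are both tight.

\begin{lemma}\label{break}
If $J$ satisfies (\ref{sparse}), then it has a $k$-partite spanning subgraph $T$ such that every tight set with at least two vertices contains an edge of $T$. If $d>\frac1{k-1}$, then $T$ can be chosen to have an isolated vertex.
\end{lemma}
\begin{proof}
An \emph{atom} is a set that is minimal among the tight sets with at least two vertices. If there are no atoms, let $T$ have no edges. Two atoms share at most one vertex, because a nonempty intersection of atoms is tight. In particular they span disjoint sets of edges.

We claim that every nonempty family $\mathcal A$ of atoms has a member that meets the union of the others in at most one vertex. Suppose not, and let $S=\bigcup\mathcal A$. Give weight $1/i$ to a vertex that lies in $i$ members of $\mathcal A$. Each $A\in\mathcal A$ has weight at most $|A|-1$, so
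$$e_J(S)\geq d\sum_{A\in\mathcal A}(|A|-1)\geq d|S|.$$
This contradicts (\ref{sparse}).

Hence the atoms have an order $A_1,\ldots,A_z$ in which each meets the union of its predecessors in at most one vertex. Choose an edge $f_i\subseteq A_i$ for each $i$, and let these be the edges of $T$. Processing them in order, we can $k$-colour the vertices so that each $f_i$ receives all $k$ colours. So $T$ is $k$-partite. Every tight set with at least two vertices contains an atom, and hence an edge of $T$.

If $d>\frac1{k-1}$ then $|A_z|>k$. Since $J[A_z]$ is connected, we may choose $f_z$ to contain the vertex that $A_z$ shares with earlier atoms, if there is one. Every vertex of $A_z\setminus f_z$ is then isolated in $T$.
\end{proof}

We now turn to the host. Disjoint sets $V_1,\ldots,V_k$ of size $m$ form a \emph{$\delta$-good tuple} if, whenever $U_i\subseteq V_i$ and $|U_i|\geq\delta m$ for all $i$, at least a $\delta$ proportion of the elements of $U_1\times\cdots\times U_k$ are edges of $H$.

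\begin{lemma}\label{reg}
For every $0<\delta<1/k$ there is $t_1$ such that the following holds. If $H$ has density at least $\alpha$, then there are disjoint sets $V_1,\ldots,V_t\subseteq[n]$ of a common size $m$, with $1/\delta\leq t\leq t_1$ and $tm\geq(1-\delta)n$, among which there are at least $(\alpha-2k^2\delta)\binom tk$ unordered $\delta$-good tuples.
\end{lemma}
\begin{proof}
The weak regularity lemma \cite{Chung} gives sets of these sizes such that all but $\delta\binom tk$ of the tuples are $\delta$-regular. This means that passing to subsets of size at least $\delta m$ changes the proportion of edges by at most $\delta$. A $\delta$-regular tuple in which this proportion is at least $2\delta$ is $\delta$-good.

Discard the edges that are not inside $\bigcup V_i$, those that meet some $V_i$ twice, and those that cross a tuple which is irregular or has proportion below $2\delta$. We lose at most $(k+\binom k2+3)\delta\binom nk\leq 2k^2\delta\binom nk$ edges. Each good tuple holds at most $m^k$ of the remaining ones, and $\binom tk m^k\leq\binom nk$.
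\end{proof}

A random injection $\f$ is \emph{$K$-spread} if, for all $j$, all distinct $u_1,\ldots,u_j$ and all $w_1,\ldots,w_j$,
$$\Pr(\f(u_i)=w_i\mbox{ for all }i\leq j)\leq (K/n)^j.$$
For a uniformly random bijection between two $N$-sets, this probability is at most
\begin{equation}\label{perm}
(N-j)!/N!\leq (e/N)^j.
\end{equation}
A \emph{template} is a disjoint union of $k$-partite $k$-graphs, called its \emph{parts}, each of which has at most $b$ vertices and has an isolated vertex.

\begin{lemma}\label{place}
Given $b$ and $\e>0$, there are $\mu,K>0$ such that every $H$ of density at least $\e$ has a vertex set $R$, with $\mu n\leq|R|\leq n/3$, that has the following property. Suppose that $R\subseteq U\subseteq[n]$,
\begin{equation}\label{size}
\left(1+\tfrac1{2b}\right)|R|\leq|U|\leq\left(1+\tfrac1{2b}\right)|R|+b,
\end{equation}
and $T$ is a template with $|U|$ vertices. Then there is a $K$-spread random bijection $V(T)\to U$ that always maps the edges of $T$ to edges of $H$.
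\end{lemma}
\begin{proof}
Apply Lemma \ref{reg} with $\delta=\min\{\frac1{3kb},\frac{\e}{4k^2}\}$. It gives a $\delta$-good tuple $V_1,\ldots,V_k$ with $\frac n{2t_1}\leq m\leq\frac n{3k}$. Let $R=V_1\cup\cdots\cup V_k$ and $\mu=k/(2t_1)$.

Choose one isolated vertex in each part of $T$ and call it \emph{free}. There are at least $|U|/b$ free vertices. By (\ref{size}), the number of other vertices is at most
$$\left(1-\tfrac1b\right)|U|\leq\left(1-\tfrac1{2b}\right)km+b.$$
Colour these other vertices with $1,\ldots,k$ so that every edge receives all the colours. If we permute the colours at random, independently in each part, then the size of each colour class has mean at most $(1-\frac1{2b})m+b$ and variance $O(n)$. By Chebyshev's inequality we can fix a colouring in which each class has size at most $(1-\frac1{3b})m$.

We embed the parts one at a time, leaving out the free vertices and sending colour $i$ into $V_i$. At every step the set $U_i$ of unused vertices of $V_i$ has size at least $\delta m$. Suppose the current part has $v$ coloured vertices. Map those of colour $i$ independently and uniformly into $U_i$. Then all edges go to edges of $H$ with probability at least $\delta^{b^k}$. Indeed, $k$ applications of Jensen's inequality give this bound for the complete $k$-partite $k$-graph with classes of size $b$, and so for all its subgraphs.

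Only $O(m^{v-1})$ of these maps fail to be injective. So the part has at least $cm^v$ embeddings, where $c=c(b,\delta)\in(0,1)$. Choose one uniformly. Whatever happened earlier, $j\geq1$ given vertices of the part receive given images with probability at most $m^{v-j}/(cm^v)\leq(cm)^{-j}$.

Finally, map the free vertices to the rest of $U$ by a uniformly random bijection. Here (\ref{perm}) applies with $N\geq\mu n/b$. Multiplying the conditional probabilities proves the lemma.
\end{proof}

The next lemma finds the remaining edges in $G_p$. It rests on the following result of \cite{FKNP}, in its usual binomial form.

\begin{quote}
There is an absolute constant $K_0$ with the following property. Let $Z$ be a random subset of a finite set $X$, such that always $|Z|\leq\ell$ and $\Pr(E\subseteq Z)\leq q^{|E|}$ for every $E\subseteq X$. Keep each element of $X$ independently with probability $p\geq K_0q\ln\ell$. Then, with probability tending to $1$ as $\ell\to\infty$, the set kept contains a possible value of $Z$.
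\end{quote}

With Section \ref{bounded} in mind, we allow the vertices to be partitioned into \emph{cells}. Until then, all cells will be single vertices. A nonempty set of edges is \emph{linked} if it cannot be split into two nonempty subsets such that no cell meets edges of both.

\begin{lemma}\label{finish}
Fix $b,\Delta,K\geq1$ and $d'>0$. Let $F'$ be a $k$-graph of maximum degree at most $\Delta$, let $W\subseteq[n]$, and partition both $V(F')$ and $W$ into cells of size at most $b$. Suppose that every linked set $E$ of edges of $F'$ that meets exactly $j$ cells satisfies
\begin{equation}\label{cells}
|E|\leq d'(j-1).
\end{equation}
Let $\f:V(F')\to W$ be a random bijection that maps cells onto cells, and whose induced map on cells is $K$-spread. If $p\geq n^{-1/d'}\ln^2n$, then \whp\ $G_p$ contains $\f(F')$ for some possible value of $\f$.
\end{lemma}
\begin{proof}
Let $Z$ be the edge set of $\f(F')$, so that $|Z|\leq\Delta n$. Take a nonempty set $E$ with $\Pr(E\subseteq Z)>0$. Suppose that it meets $j$ cells of $W$ and has $r$ maximal linked subsets. Applying (\ref{cells}) to each of these gives $|E|\leq d'(j-r)$ and $j\geq2r$.

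We count the possible preimages of these $j$ cells when $E\subseteq Z$. In each maximal linked subset, order the cells so that each one after the first shares an edge of $E$ with an earlier one. The first cell has at most $n$ possible preimages. Each later one has at most $bk\Delta$, since a cell of $F'$ shares edges with at most that many others. With $K_1=K^2bk\Delta$ we get
$$\Pr(E\subseteq Z)\leq n^r(bk\Delta)^{j-r}\left(\frac Kn\right)^j\leq\left(\frac{K_1}n\right)^{j-r}\leq\left(\frac{K_1}n\right)^{|E|/d'}.$$
Now apply the quoted result with $q=(K_1/n)^{1/d'}$ and $\ell=\Delta n$.
\end{proof}

For the first round we need only a standard fact.

\begin{lemma}\label{greedy}
Given $b$ and $d,\beta>0$, there is a constant $C$ such that the following holds \whp\ if $p\geq Cn^{-1/d}$. Every set of at least $\beta n$ vertices of $G_p$ contains a copy of every $k$-graph $J$ that has at most $b$ vertices and satisfies (\ref{sparse}).
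\end{lemma}
\begin{proof}
Take $C\geq1$. Every subgraph of $J$ with $v$ vertices and $f\geq1$ edges has $n^vp^f\geq Cn^{v-f/d}\geq Cn$. By Janson's inequality \cite{JLR}, a given set of at least $\beta n$ vertices contains no copy of $J$ with probability at most $e^{-cCn}$, where $c=c(b,\beta)>0$. For large $C$ this survives the union bound over all sets and all $J$.
\end{proof}

We can now prove (a). If $d=\frac1{k-1}$, then every edge of $F$ is a tight set, and Lemma \ref{break} shows that $F$ is $k$-partite. For $k$-partite $F$, the first sentence of (a) is proved in \cite{CHKMM} (and in \cite{BTW} for $k=2$).

So let $d>\frac1{k-1}$. The degree condition implies density at least $\e$, and we assume only the latter. Take $T\subseteq F$ from Lemma \ref{break}, and let $F-T$ be $F$ with the edges of $T$ deleted. Every tight set with at least two vertices has lost an edge. Hence we can fix $d'$ with $0<d'<d$ and $d^*(F-T)\leq d'$.

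Take $R$ and $\mu$ from Lemma \ref{place}. Let $M$ be the least multiple of $b$ that is at least $(1+\frac1{2b})|R|$. We may assume that $G_p\supseteq G_1+G_2$, where $G_1,G_2$ are independent copies of $G_{p/2}$.

Expose $G_1$, and greedily choose $(n-M)/b$ disjoint copies of $F$ in $G_1$ that avoid $R$. At least $M-|R|\geq\mu n/(2b)$ vertices outside $R$ are unused at all times. So for large $C$ this succeeds \whp, by Lemma \ref{greedy}.

The uncovered set $U$ contains $R$ and has size $M$, so it satisfies (\ref{size}). Consider $M/b$ disjoint copies of $F$. Their subgraphs $T$ form a template, for which Lemma \ref{place} gives a $K$-spread bijection $\f$ onto $U$. Their subgraphs $F-T$ form a $k$-graph $F'$ that satisfies (\ref{cells}). The distribution of $\f$ does not depend on $G_2$, and $p/2\geq n^{-1/d'}\ln^2n$ because $d'<d$.

By Lemma \ref{finish}, \whp\ some value of $\f$ maps $F'$ into $G_2$. The same value maps the template into $H$. Thus $(H+G_2)[U]$ has an $F$-factor, and (a) follows.

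\medskip
(b) An $F$-factor of $H_a+G_p$ has at least $(1/b-a)n$ copies that avoid $[\lfloor an\rfloor]$, and these lie entirely in $G_p$. Let $J$ be a subgraph of $F$ with $v\geq2$ vertices and $d(v-1)$ edges. The expected number of copies of $J$ in $G_p$ is at most $n^vp^{d(v-1)}=o(n)$. Markov's inequality finishes the proof. \hfill$\Box$

\begin{remark}
If $d=\frac1{k-1}$ and $F$ has no isolated vertex, then density cannot replace the degree condition. The host may have $n/2$ isolated vertices, and \whp\ some of them stay isolated when $p=Cn^{1-k}$.
\end{remark}

\section{Denser hosts}\label{denser}
{\bf Proof of Theorem \ref{th2}}\\
Fix an edge $f$ of $F$. Since $F$ is strictly balanced, $d'=d^*(F-f)<d$. Choose $\eta>0$ with $1/d+\eta<1/d'$. We will place the edge $f$ of \emph{every} copy in the host.

We use a theorem of Frankl \cite{Frankl}: if $t\geq(2s+1)k-s$, then a $k$-graph on $t$ vertices with more than $\binom tk-\binom{t-s}k$ edges has $s+1$ disjoint edges. Since $b\geq2k$, we can choose $a>1/b$ with
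$$(2k-1)a<1\quad\mbox{and}\quad1-(1-a)^k<\alpha.$$
Apply Lemma \ref{reg} with a small $\delta$ that satisfies $(1-\delta)^2ab\geq1$. If $\delta$ is small enough, then $t$ is large and Frankl's theorem applies, with $s=\lfloor at\rfloor$, to the $k$-graph of good tuples. We obtain at least $at$ disjoint $\delta$-good tuples.

Take $n/b$ disjoint copies of $F$ and embed their edges $f$ one at a time. At each step choose uniformly an ordered edge of $H$ that crosses one of these tuples and has no used vertex. Some tuple has so far received at most
$$\frac{n}{abt}\leq\frac m{(1-\delta)ab}\leq(1-\delta)m$$
edges. So there are at least $\delta^{k+1}m^k\geq cn^k$ choices, for a constant $c\in(0,1)$. Given the earlier steps, $j\geq1$ vertices of the current edge therefore receive given images with probability at most $(cn)^{-j}$.

At least $n/2$ vertices remain at the end, and we map them by a uniformly random bijection. By (\ref{perm}) the whole map is $K$-spread for some constant $K$. Lemma \ref{finish}, applied to the $n/b$ copies of $F-f$, now gives an $F$-factor \whp. \hfill$\Box$

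\medskip
The density was used only to keep $\Omega(n^k)$ choices available at each step. So the conclusion also holds if every set of $n/b$ vertices spans $\Omega(n^k)$ edges of $H$. This parallels the result of \cite{BFM} on graphs with small independence number.

\section{Hypergraphs of bounded degree}\label{bounded}
{\bf Proof of Theorem \ref{th3}}\\
Define the tight sets of $F$ using the given $d$. They are connected, so by (\ref{large}) they have at most $b$ vertices. Sets of size at most $b$ give only finitely many ratios $e_F(S)/(|S|-1)$. After decreasing $\gamma$ we may therefore assume that $\gamma<\min\{d,1/b\}$ and
\begin{equation}\label{gap}
e_F(S)\leq(d-\gamma)(|S|-1)\quad\mbox{whenever $F[S]$ is connected and $S$ is not tight.}
\end{equation}
The union of two intersecting tight sets is tight. Hence the maximal tight sets, which we call \emph{blocks}, partition $V(F)$. The \emph{type} of a block $P$ is the isomorphism class of $F[P]$. There are at most $\tau$ types, where $\tau$ depends only on $k$ and $b$.

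Take $R$ and $\mu$ from Lemma \ref{place}, and let $\xi=\mu/(\tau b)$. We choose some blocks to be \emph{broken}; the others are \emph{intact}. First break every block whose type occurs fewer than $\xi n$ times. These blocks have at most $\mu n\leq|R|$ vertices in total. Next reserve $\lceil\xi n\rceil$ blocks of each other type, which takes at most $n/3+\tau b$ vertices. Finally break unreserved blocks until the total size $M$ of the broken blocks first reaches $(1+\frac1{2b})|R|$. This is possible because that target is at most $n/2$. Now $M$ lies in the range (\ref{size}), and every type has either no intact blocks or at least $\xi n$ of them.

For each broken block $P$, take $T_P\subseteq F[P]$ from Lemma \ref{break}. Their union $T$ is a template with $M$ vertices. Let $F'$ consist of the edges of $F$ that lie neither in $T$ nor inside an intact block. Its cells are the intact blocks and the single vertices of the broken blocks.

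\begin{lemma}\label{contract}
$F'$ satisfies (\ref{cells}) with $d'=d-\gamma$.
\end{lemma}
\begin{proof}
Let $E$ be a linked set of edges of $F'$ that meets $j$ cells, and let $S$ be the union of those cells. No edge of $F'$ lies inside a cell, so $j\geq2$. Every cell is tight. Hence $F[S]$ is connected, and exactly $d(|S|-j)$ of its edges lie inside cells. If $S$ is not tight, then (\ref{gap}) gives
$$|E|\leq(d-\gamma)(|S|-1)-d(|S|-j)\leq(d-\gamma)(j-1).$$
If $S$ is tight, then it lies in one block, which is broken because $j\geq2$. So $j=|S|\leq b$, and $S$ contains an edge of $T$. Thus $|E|\leq d(j-1)-1\leq(d-\gamma)(j-1)$.
\end{proof}

Split the random edges into $G_1$ and $G_2$ as before. By Lemma \ref{greedy}, \whp\ we can greedily find disjoint copies in $G_1$ of all the intact blocks, avoiding $R$. Again at least $M-|R|\geq\mu n/(2b)$ vertices outside $R$ are always unused. Let $U\supseteq R$ be the set of the $M$ uncovered vertices. Partition $[n]$ into cells, namely the vertex sets of these copies and the single vertices of $U$.

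We define a random bijection $\f:V(F)\to[n]$. On the broken blocks, use the bijection $V(T)\to U$ of Lemma \ref{place}. Independently, for each type, match the intact blocks of that type uniformly at random with the copies of that type. Map each block to its copy by a fixed isomorphism. Since each such type has at least $\xi n$ intact blocks, (\ref{perm}) shows that the induced map on cells is $K$-spread for some constant $K$.

Every value of $\f$ maps $T$ into $H$, and maps the edges inside intact blocks into $G_1$. By Lemmas \ref{finish} and \ref{contract}, \whp\ some value also maps $F'$ into $G_2$. This value embeds $F$ in $H+G_p$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{cor}}\\
The axis-parallel lines of $[k]^\Delta$ form a $\Delta$-regular $k$-graph. Hence $D>\Delta/k\geq\frac1{k-1}$. In any $k$-graph of maximum degree at most $\Delta$, a set $S$ with $|S|>b$ spans at most
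$$\frac{\Delta|S|}k\leq\frac\Delta k\left(1+\frac1b\right)(|S|-1)$$
edges. For large $b$ this gives (\ref{large}) with $d=D$ and some $\gamma>0$, so Theorem \ref{th3} applies.

The same bound shows that $D$ is attained by some $J$ with at most $b$ vertices. For optimality, take $\lfloor n/|V(J)|\rfloor$ disjoint copies of $J$, add isolated vertices to reach $n$, and argue as for Theorem \ref{th1}(b). \hfill$\Box$

\begin{remark}
We do not know whether (\ref{large}) can be dropped from Theorem \ref{th3}, nor what the best $\eta$ is in Theorem \ref{th2}.
\end{remark}

\end{document}
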